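\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{definition}

\newcommand{\bool}{\{0,1\}}
\newcommand{\poly}{\mathsf{poly}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\coUP}{\mathsf{coUP}}
\newcommand{\Eclass}{\mathsf{E}}
\newcommand{\DistNP}{\mathsf{DistNP}}
\newcommand{\AvgP}{\mathsf{AvgP}}
\newcommand{\Gap}{\mathsf{GapMINKT}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Hc}{\mathsf{H}}
\newcommand{\Orc}{\mathcal{O}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\lv}{\mathsf{lv}}
\newcommand{\sites}{\mathsf{sites}}
\newcommand{\Verify}{\mathsf{Verify}}
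\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Probe}{\mathsf{Probe}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\DP}{\mathsf{DP}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\title{Oracle Separations Between Average-Case Complexity,\\ Meta-Complexity, and Symmetry of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $\NP$ is easy on average, then time-bounded Kolmogorov complexity can be approximated in polynomial time ($\Gap\in\P$). Together with derandomization, this gives time-bounded symmetry of information, which in turn rules out one-way functions. We prove that no step of this chain can be reversed by a relativizing argument.

First, there is an oracle relative to which $\Gap\in\P$, with logarithmic error, while $\UP\cap\coUP$ is exponentially hard on average for circuits. Ren and Santhanam had obtained a barrier only for a restricted class of reductions. Second, for every $\varepsilon>0$ there is an oracle relative to which symmetry of information holds for all pairs of strings and all conditions, while a hitting set generator with seed length $2n$ is secure against size $2^{n^{1-\varepsilon}}$. In this world $\Gap$ is hard, and the chain rule for many strings, recently characterized by Kabanets and Kolokolova, is false. We also show that the exponent cannot be raised to $1-o(1)$. Third, there is an oracle relative to which auxiliary-input one-way functions do not exist and symmetry of information fails. This is a negative relativized answer to a question of Longpr\'e, Mocas, and Watanabe.

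All three oracles come from one construction, which releases a secret only to queries that already contain enough algorithmic information about it.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The Kolmogorov--Levin theorem says that an optimal description of a pair $(x,y)$ can be replaced, at logarithmic cost, by a description of $x$ and a description of $y$ given $x$. Its polynomial-time analogue is the hypothesis that, for some constant $a$,
\begin{equation}\label{eq:soi}
 \K^{t^a}(x)+\K^{t^a}(y\mid x)\;\le\;\K^t(x,y)+a\log t
 \qquad\text{for all $x,y$ and all $t\ge |x|+|y|$.}
\end{equation}
Here $\K^t$ is $t$-time-bounded Kolmogorov complexity. We call \eqref{eq:soi} \emph{symmetry of information} (SoI).

This hypothesis lies between two central assumptions of average-case complexity and cryptography:
\begin{equation}\label{eq:chain}
 \DistNP\subseteq\AvgP
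 \;\Longrightarrow\;
 \begin{array}{c}\Gap\in\P\text{ and }\Eclass\text{ needs}\\ \text{exponential-size circuits}\end{array}
 \;\Longrightarrow\;
 \text{SoI}
 \;\Longrightarrow\;
 \text{no one-way functions}.
\end{equation}
The first implication is due to Hirahara \cite{Hir18,Hir20} and to Buhrman, Fortnow, and Pavan \cite{BFP05}. The second is due to Hirahara \cite{Hir22} and to Goldberg and Kabanets \cite{GK22}. The third goes back to Longpr\'e and Mocas \cite{LM93} and Longpr\'e and Watanabe \cite{LW95}, who asked whether its converse holds.

Each implication has a close variant that is known to be an equivalence. The first can be reversed when $\NP$ is replaced by the polynomial hierarchy and programs get oracles from the hierarchy \cite{Hir20}. A version of the second can be reversed when SoI is replaced by a chain rule for arbitrarily many strings \cite{KK25}. The third can be reversed when SoI is required only on average, for probabilistic Kolmogorov complexity \cite{HILNO23}. This raises the following question.

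\begin{center}
\emph{Can any of the implications in \eqref{eq:chain} itself be reversed?}
\end{center}

We answer it for relativizing proofs: each of the three converses is false relative to some oracle. The unrelativized questions remain open.

\subsection{Results}

In the statements below, all algorithms and circuits have access to the oracle, and so do the programs in the definition of $\K^t$. A \emph{conditional} version of a statement allows an arbitrary extra string in every condition. Formal definitions are in \Cref{sec:prelim}. In each separation, the statement that holds is proved in its conditional (or auxiliary-input) form, and the statement that fails is refuted in its plain form.

\paragraph{Meta-Complexity versus Average-Case Complexity.}
Hirahara asked whether an algorithm for $\Gap$ makes all of $\NP$ easy on average. Ren and Santhanam \cite{RS22} showed that this cannot be established by a relativizing reduction that is also ``robust''. Our first result needs no restriction on the reduction.

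\begin{restatable}[Easy Meta-Complexity with Hard $\NP$]{theorem}{thmA}\label{t:A}
There are an oracle and a constant $\delta>0$ relative to which the following hold.
\begin{enumerate}
\item Conditional $\Gap$ is in $\P$, and the conditional chain rule holds.
\item There is a language in $\UP\cap\coUP\cap\Eclass$ such that, for all large $n$, no circuit of size $2^{\delta n}$ decides it on more than a $1/2+2^{-\delta n}$ fraction of $\bool^n$.
\end{enumerate}
\end{restatable}

\paragraph{Two Strings versus Many Strings.}
For unbounded Kolmogorov complexity, the chain rule follows from the two-string case by induction. With time bounds, every step of the induction costs a polynomial. Our second result shows that relativizing arguments cannot avoid a loss here. In particular, they cannot extend the characterization in \cite{KK25} to two strings.

\begin{restatable}[Symmetry of Information with Hard Meta-Complexity]{theorem}{thmB}\label{t:B}
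For every $\varepsilon\in(0,1)$ there is an oracle relative to which the following hold.
\begin{enumerate}
\item Conditional SoI holds.
\item There is a hitting set generator $G_n\colon\bool^{2n}\to\bool^{n^2}$ secure against size $2^{n^{1-\varepsilon}}$.
\item $\Gap\notin\P/\poly$, and the chain rule fails even with an additional sublinear error.
\end{enumerate}
\end{restatable}

The form of the bound in the second item is the best possible.

\begin{restatable}[A Matching Attack]{theorem}{thmD}\label{t:D}
The following holds relative to every oracle, including the empty one. If conditional SoI holds, then there is $\delta>0$ such that no hitting set generator with seed length $k$ and output length at least $4k$ is secure against size $2^{k^{1-\delta}}$.
\end{restatable}

\paragraph{Symmetry of Information versus One-Way Functions.}
Our last separation concerns the question of \cite{LM93,LW95}.

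\begin{restatable}[Asymmetry without One-Way Functions]{theorem}{thmC}\label{t:C}
There are an oracle and a constant $\delta>0$ relative to which the following hold.
\begin{enumerate}
\item Auxiliary-input one-way functions do not exist.
\item There is a hitting set generator $G_n\colon\bool^{2n}\to\bool^{n^2}$ secure against size $2^{\delta n}$.
\item SoI fails, even with an additional sublinear error.
\end{enumerate}
\end{restatable}

\subsection{Techniques}

We describe the ideas informally.

\paragraph{Releasing Secrets by Information Content.}
The oracle hides many random keys. Its queries are arranged in levels, where a query of level $j$ takes time $T_j$ and $T_{j+1}=\poly(T_j)$. At level $j$, an $n$-bit key is released to any query that contains about $\alpha_j(n)$ bits of information about it. Information is measured by Kolmogorov complexity with no time bound. The oracle also performs unbounded computations on public data.

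The threshold $\alpha_j(n)$ decreases with $j$. Given a string $z$, we can therefore use level $j+1$ to collect every key that $z$ comes close to releasing at level $j$. A program that runs on $z$ in time $T_j$ can then be simulated from these keys, unless the program itself contains information about further keys. A circuit contains information about only a few keys, and this gives the lower bounds.

\paragraph{Releasing Keys in Batches.}
A string can contain much information about a set of keys while containing none about any one of them. An example is a long list of parity checks. Such strings can be compressible, so for \Cref{t:A} the oracle must release keys in batches. This creates the main difficulty. Exponentially many subsets of the known keys may be nearly tied for release, and the choice among them could reveal an unknown key.

We resolve this by assigning a weight to each batch and choosing the set of keys whose sub-batches have the largest \emph{total} weight, with a very small penalty for each key. The penalty makes the answer exactly independent of irrelevant keys. Because it is small, the chosen set still carries a constant fraction of all the weight. A sum over the near-tied subsets then shows that a new key enters the set only if the query has information about new keys.

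\paragraph{Paying for a Secret Twice.}
For \Cref{t:B} we let $\alpha_{j+1}\approx\alpha_j/10$. Suppose that a program for $(x,y)$ spends about $\alpha_j$ bits on releasing a key. At the next level, the same key can be obtained from a hint of $3\alpha_{j+1}$ bits. We can afford to include this hint in the description of $x$ and again in the description of $y$. Once the keys are available, the unbounded Kolmogorov--Levin theorem applies. Each level uses up a constant fraction of the threshold, so the argument cannot handle arbitrarily many strings within one polynomial time bound.

\subsection{Related Work}

Ko \cite{Ko91} gave a relativization barrier to the $\NP$-hardness of time-bounded Kolmogorov complexity. The work closest to ours is that of Ren and Santhanam \cite{RS22}. Besides the barrier for robust reductions, they construct an oracle with neither natural proofs nor auxiliary-input one-way functions. The first two items of \Cref{t:C} are a separation of the same kind, and we use exponential security to deduce the third. Hirahara and Nanashima \cite{HN22} separate errorless from error-prone average-case complexity by an oracle. For oracles relative to which other forms of symmetry of information fail, see Lee and Romashchenko \cite{LR05} and Goldberg, Hu, Lu, Lyu, and Oliveira \cite{GHLLO26}.

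Several ingredients of our construction have precedents. Random secrets that can only be verified appear in Wee's relativized Pessiland \cite{Wee06}. Oracles arranged in polynomially separated levels appear in the relativized Heuristicas of Impagliazzo \cite{Imp11} and of Hirahara and Nanashima \cite{HN21}. Fixing the few secrets that a circuit knows about is a form of presampling \cite{Unr07,CDGS18}. The fact that random bits rarely add information is Levin's randomness conservation \cite{Lev84}. \Cref{l:test-to-gap,l:break} are versions of arguments from \cite{Hir21,Hir22,GK22,KK25}, which we prove in the form that we need.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. Tuples and lists are encoded with linear overhead.

\subsection{Computational Models}

We describe an oracle as a function whose answers have length polynomial in the query length. It becomes a language in the usual way, by asking for one bit of the answer at a time. The size of an oracle circuit is its number of wires.

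We fix a universal oracle machine with polynomial simulation overhead, which reads its whole program. We let $\K^t(x\mid z)$ be the least length of a program that outputs $x$ within $t$ steps on input $z$. The oracle is omitted from the notation. We always assume that $t\ge2$ and that $t$ is at least the total length of the strings involved.

\subsection{Symmetry of Information and Meta-Complexity}

\begin{definition}
The \emph{conditional chain rule} holds if there is a constant $a$ such that, for all $\ell$, all nonempty $x_1,\dots,x_\ell$, all $z$, and all $t$,
\[
 \sum_{i=1}^{\ell}\K^{t^a}(x_i\mid z,x_1,\dots,x_{i-1})\le \K^t(x_1,\dots,x_\ell\mid z)+a\ell\log t .
\]
\emph{Conditional SoI} is the same statement restricted to $\ell=2$. The \emph{chain rule} and \emph{SoI} are the versions in which $z$ is empty. An \emph{additional sublinear error} is a term $o(\sum_i|x_i|)$ on the right.
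\end{definition}

\begin{definition}
\emph{Conditional $\Gap$} is in a complexity class if, for some constant $a$, a language in the class contains all $(x,z,1^s,1^t)$ with $\K^t(x\mid z)\le s$ and none with $\K^{t^a}(x\mid z)>s+a\log t$. The problem $\Gap$ is the case in which $z$ is empty.
\end{definition}

\begin{definition}
A polynomial-time computable family $G_n$ is a \emph{hitting set generator secure against size $S(n)$} if, for all large $n$, every circuit of size $S(n)$ that accepts at least half of its inputs accepts an output of $G_n$.
\end{definition}

To rule out auxiliary-input one-way functions we prove the following strong statement. For every polynomial-time $f$, a randomized polynomial-time algorithm, given $z$, $1^k$ and $f(z,r)$ for a uniform $r\in\bool^k$, finds $r'\in\bool^k$ with $f(z,r')=f(z,r)$ with probability at least $1-1/(|z|+k)$, for \emph{every} $z$ and $k\ge1$.

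\subsection{Useful Tools}

Let $\Hc^X(x\mid y)$ be prefix Kolmogorov complexity, with no time bound, relative to an oracle $X$. We use the following standard facts \cite{LV19}. The constants do not depend on $X$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\sum_x2^{-\Hc^X(x\mid y)}\le1$.
\item\label{H2} If a fixed algorithm with oracle $X$ approximates $\nu(x\mid y)\ge0$ from below, and $\sum_x\nu(x\mid y)\le1$ for all $y$, then $\Hc^X(x\mid y)\le-\log\nu(x\mid y)+O(1)$.
\item\label{H3} $\Hc^X(x,x'\mid y)-O(1)\le \Hc^X(x\mid y)+\Hc^X(x'\mid x,y)\le\Hc^X(x,x'\mid y)+O(\log(|x|+2))$.
\end{enumerate}

The direct product generator is $\DP_k(x;r_1,\dots,r_k)=r_1\cdots r_k\,\langle x,r_1\rangle\cdots\langle x,r_k\rangle$, where $r_i\in\bool^{|x|}$ and inner products are modulo $2$. Both parts of the next theorem relativize. We use it only in \Cref{l:test-to-gap}.

\begin{theorem}\label{t:derand}
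Suppose that a language in $\Eclass$ requires circuits of size $2^{\Omega(n)}$ for all large $n$.
\begin{enumerate}
\item \emph{(\cite{IW97,KvM02})} The acceptance probability of a circuit $C$ can be estimated within $\eta$ in deterministic time $\poly(|C|/\eta)$.
\item \emph{(\cite{Hir21})} If a randomized circuit $C$ distinguishes $\DP_k(x;\cdot)$ from uniform with advantage $\eta$, then $\K^{p}(x\mid C)\le k+\log p$ for $p=\poly(|x|\,|C|/\eta)$.
\end{enumerate}
\end{theorem}

We also need an attack on generators whose outputs satisfy a chain rule.

\begin{lemma}\label{l:break}
Let $G\colon\bool^k\to\bool^m$ with $m\ge4k$, and let $k/\ell\ge\log\ell+3$. For $w\in\bool^m$, let $w_1,\dots,w_\ell$ be its first $\ell$ blocks of length $\lfloor4k/\ell\rfloor$. Suppose that every output $w$ of $G$ satisfies
\[
 \sum_{i=1}^\ell\K^T(w_i\mid w_1,\dots,w_{i-1})\le2k .
\]
Then a circuit of size $\poly(2^{k/\ell},T,m)$ accepts at least half of $\bool^m$ and no output of $G$.
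\end{lemma}
\begin{proof}
Accept $w$ if every term of the sum exceeds $2k/\ell$. This is tested by running all programs of length at most $2k/\ell$, and no output of $G$ is accepted. A uniform $w$ is rejected with probability at most $\ell\cdot2^{2k/\ell+1}\cdot2^{-4k/\ell+1}\le1/2$.
\end{proof}

\section{The Oracle}\label{sec:oracle}

In this section we define the oracle and prove the properties shared by the three separations.

The construction has two integer parameters $\lambda$ and $c$. Constants in $O(\cdot)$ are absolute throughout this section, and so are those in all later terms of the form $O(\tau_j)$. We first choose $\lambda$ to be a multiple of $4$ that is large compared with these constants. We then choose $c$ sufficiently large.

\subsection{Levels and Secrets}

For $j\ge1$, let $\tau_j=c^j$ and $T_j=2^{\tau_j}$, so that $T_{j+1}=T_j^c$. We use one of two \emph{schedules}:
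\[
\begin{array}{lll}
\text{slow:}&\alpha_j(n)=n-\lambda\tau_j,&N_j=2\lambda\tau_j;\\[2pt]
\text{fast:}&\alpha_j(n)=\lfloor n/10^j\rfloor,&N_j=10^j\lambda\tau_j.
\end{array}
\]
Both satisfy
\begin{align}
 \max\{\lambda\tau_j,\;n/(2\cdot10^j)\}\le\alpha_j(n)\le n&\qquad\text{for }n>N_j,\label{eq:alpha}\\
 \alpha_j(n)-\alpha_{j+1}(n)\ge\lambda\tau_{j+1}/2&\qquad\text{for }n>N_{j+1}.\label{eq:drop}
\end{align}

For $n>N_1$, let $\lv(n)$ be the largest $j$ with $N_j<n$. A \emph{site of length $n$} is a pair $u=(n,i)$ with $i\in\bool^{\tau_{\lv(n)}}$. It has a \emph{key} $s_u\in\bool^n$ and a \emph{payload} $w_u$. Either all payloads are empty, or $w_u\in\bool^{n^2}$ for every site. Keys and payloads are chosen uniformly and independently.

The \emph{record} of $u$ is $(u,s_u,w_u)$. A \emph{list} $R$ is a sequence of distinct records, and $\sites(R)$ is the set of its sites. For a finite set $D$ of sites, $\key(D)$ is the set of pairs $(u,s_u)$ with $u\in D$, written in a fixed order. We write $n(D)$ for the sum of the lengths of the sites in $D$, and $\alpha_j(D)$ for the sum of the values of $\alpha_j$ on these lengths.

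A site of length $n$ is \emph{public at level $j$} if $n\le N_j$, and \emph{active at level $j$} if $N_j<n\le T_j$. Let the string $P_j$ contain the parameters of the construction, the number $j$, and the records of all sites public at level $j$. With $\emptyset^{(j)}$ the $j$th Turing jump, put
\[
 \Hc_j(x\mid y)=\Hc^{\emptyset^{(j)}}(x\mid P_j,y).
\]
We say that a function is \emph{$j$-computable} if a fixed algorithm computes it from $\emptyset^{(j)}$ and $P_j$. For $i\le j$, the function $\Hc_i$ is $(j+1)$-computable, uniformly in $i$ and $j$.

If length $n$ is active at level $j$, then $\alpha_j(n)\ge\alpha_{\lv(n)}(n)\ge\lambda\tau_{\lv(n)}$. Two consequences follow. First, the name of an active site $u$ has a self-delimiting code of at most $\alpha_j(u)/2$ bits. Second, the sum of $2^{-\alpha_j(u)/4}$ over active sites is at most $T_j^{2-\lambda/4}\le1/10$. Hence
\begin{equation}\label{eq:sum}
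 \sum_{D\neq\emptyset}2^{-\alpha_j(D)/4}\le e^{1/10}-1<\frac18,
\end{equation}
where $D$ ranges over sets of sites active at level $j$.

\begin{definition}
Disjoint nonempty sets $D_1,\dots,D_r$ of sites active at level $j$ form a \emph{cheap sequence for $y$ at level $j$} if, for every $k\le r$,
\[
 \Hc_j(\key(D_k)\mid y,R_{k-1})\le n(D_k)-\alpha_j(D_k)/2 .
\]
Here $R_k$ lists the records of $D_1,\dots,D_k$ in this order. We call $R_r$ the list of the sequence.
\end{definition}

\begin{lemma}\label{l:cheap}
With probability at least $0.9$, the following holds for all $j$ and $y$. The list of every cheap sequence for $y$ at level $j$ has at most $|y|$ records and length at most $(\tau_j|y|)^2$.
\end{lemma}
\begin{proof}
Fix $j$, $y$, $P_j$ and the sets $D_1,\dots,D_r$, and let $D$ be their union. Given $R_{k-1}$, the keys of $D_k$ are uniform. By \ref{H1}, the $k$th inequality then holds with probability at most $2^{-\alpha_j(D_k)/2}$. So the sequence is cheap with probability at most $2^{-\alpha_j(D)/2}$.

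Let $a=8|y|+4\tau_j$. By \eqref{eq:sum}, a cheap sequence with $\alpha_j(D)\ge a$ exists with probability at most $2^{-a/4}\sum_{r\ge1}8^{-r}\le2^{-2|y|}/T_j$. The sum of these bounds over all $y$ and $j$ is less than $0.1$.

If none of these events occurs, every nonempty cheap sequence has $\lambda\tau_j\le\alpha_j(D)<8|y|+4\tau_j$, and so $\alpha_j(D)\le16|y|$. By \eqref{eq:alpha}, $|D|\le|y|$ and $n(D)\le32\cdot10^j|y|$. The list has length $O(n(D)^2)$, which is at most $(\tau_j|y|)^2$ because $c$ is large.
\end{proof}

From now on we assume the conclusion of \Cref{l:cheap}.

\subsection{Queries}

The oracle $\Orc$ answers three kinds of queries. Queries of level $j$ must be padded with $1^{T_j}$, and their arguments must have total length at most $T_j$. Malformed queries are answered with $\bot$.

\paragraph{Verification.} $\Verify(u,s)$ returns the record of $u$ if $s=s_u$, and $\bot$ otherwise.

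\paragraph{Unbounded Computation.} $\Run_j(p,y)$ returns the output of the machine that defines $\Hc_j$, on program $p$ and condition $(P_j,y)$. It returns $\bot$ if there is no output or if the output is longer than $T_j$.

\paragraph{Releasing a Batch.} The arguments of $\Probe_j(y,E,b)$ are a string $y$, a set $E$ of sites, and a bit $b$. A site is \emph{eligible} if it is active at level $j$ and is not in $E$. For a set $D$ of eligible sites, define
\[
 \beta(D)=n(D)-\alpha_j(D)-b\lambda\tau_j|D|/4,
 \qquad
 W(D)=2^{\beta(D)-\Hc_j(\key(D)\mid y)},
\]
with the exception that $W(\emptyset)=1$. Let $L=T_j^3$. For a set $X$ of eligible sites, let
\[
 Z(X)=\sum_{D\subseteq X,\ |D|\le L}W(D).
\]
Let $X^*$ be the first set, in a fixed order, that maximizes $Z(X)(1+1/L)^{-|X|}$. If $X^*=\emptyset$, the answer is the empty list. Otherwise the answer lists the records of the first nonempty $B\subseteq X^*$ that maximizes $W(B)T_j^{10|B|}$.

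\subsection{Technical Tools}

Fix a query $q=\Probe_j(y,E,b)$, and regard $q$ as the string $(j,y,E,b)$. Let $Z_{\rm all}$ be the value of $Z$ on the set of all eligible sites. The first lemma separates the contribution of unknown keys from that of known keys. Its error term does not depend on the number of known keys.

\begin{lemma}\label{l:split}
Let $k\ge j$ and let $R$ be a list. Let $U$ be the set of eligible sites that are in $R$ or are public at level $k+1$. For every nonempty set $D$ of eligible sites disjoint from $U$,
\[
 \sum_{B\subseteq U,\ |B\cup D|\le L}W(B\cup D)\;\le\;Z(U)\cdot2^{\beta(D)+O(\tau_j)|D|-\Hc_{k+1}(\key(D)\mid q,R)} .
\]
\end{lemma}
\begin{proof}
We may assume $|D|\le L$. A \emph{candidate} is an assignment of strings of the correct lengths to some eligible sites, encoded like $\key(\cdot)$. For a nonempty candidate $F$ on sites outside $U$, let $|F|$ be its number of entries, and put
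\[
 g(F)=(2L)^{-|F|}\sum_{B\subseteq U,\ |B|+|F|\le L}2^{\beta(B)-\Hc_j(\key(B)\cup F\mid y)} .
\]

Consider the following process. Choose a candidate $F'$ with at most $L$ entries, with probability $2^{-\Hc_j(F'\mid y)}$. Then delete each entry independently with probability $1/(2L)$. Let $\nu$ be the resulting semimeasure. By \ref{H2}, $2^{\beta(B)}\nu(\key(B))=O(W(B))$ for every nonempty $B$, and this is trivial for $B=\emptyset$.

Starting from $F'=\key(B)\cup F$, the process ends at $\key(B)$ with probability at least $(2L)^{-|F|}/2$. Therefore
\[
 \sum_Fg(F)\le2\sum_{B\subseteq U,\ |B|\le L}2^{\beta(B)}\nu(\key(B))=O(Z(U)).
\]
The function $g$ has finite support and is $(k+1)$-computable from $(q,R)$. Applying \ref{H2} to $g/\sum_Fg(F)$ gives
\[
 g(\key(D))\le O(Z(U))\cdot2^{-\Hc_{k+1}(\key(D)\mid q,R)}.
\]
The sum in the statement equals $2^{\beta(D)}(2L)^{|D|}g(\key(D))$.
\end{proof}

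\begin{lemma}\label{l:local}
$Z(X^*)\ge Z_{\rm all}/4$ and $|X^*|\le2L$.
\end{lemma}
\begin{proof}
Take a cheap sequence for $q$ at level $j+1$ that cannot be extended. Let $R$ be its list, and define $U$ as in \Cref{l:split} with $k=j$. By \Cref{l:cheap}, $R$ has $O(T_j)$ records. An eligible site that is public at level $j+1$ has length $n\le T_j$ with $\lv(n)=j$, so there are at most $T_j^2$ such sites. Hence $|U|\le L$.

Every eligible site outside $U$ is active at level $j+1$. Since the sequence cannot be extended, every nonempty set $D$ of such sites satisfies
\[
 \Hc_{j+1}(\key(D)\mid q,R)>n(D)-\alpha_{j+1}(D)/2\ge n(D)-\alpha_j(D)/2.
\]
So the exponent in \Cref{l:split} is at most $-\alpha_j(D)/4$. Summing over $D$ and using \eqref{eq:sum} gives $Z_{\rm all}\le\frac98Z(U)$. By the choice of $X^*$,
\[
 Z(X^*)(1+1/L)^{-|X^*|}\ge Z(U)(1+1/L)^{-L}\ge Z_{\rm all}/4 .
\]
This proves the first claim. Since $Z(X^*)\le Z_{\rm all}$, it also gives $(1+1/L)^{|X^*|}\le4$, which proves the second.
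\end{proof}

The bound on $|X^*|$ implies
\begin{equation}\label{eq:small}
 \sum_{\emptyset\ne B\subseteq X^*}T_j^{-10|B|}\le4L\,T_j^{-10}<\frac1{8L}.
\end{equation}

\begin{lemma}\label{l:probe}
The following hold, where the sums are over all nonempty sets of eligible sites.
\begin{enumerate}
\item If the answer to $q$ is empty, then $\sum_DW(D)\le4$.
\item If the answer consists of the records of $B\ne\emptyset$, then $\sum_DW(D)\ge1/L$ and
\[
 \Hc_j(\key(B)\mid y)\le n(B)-\tfrac34\alpha_j(B).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $X^*=\emptyset$, then $Z_{\rm all}\le4$ by \Cref{l:local}. So the nonempty sets of size at most $L$ contribute at most $3$. By \Cref{l:cheap}, a set $D$ of size greater than $L$ is not a cheap sequence for $y$. Hence $W(D)\le2^{-\alpha_j(D)/2+O(1)}\le2^{-\alpha_j(D)/4}$, and by \eqref{eq:sum} these sets contribute less than $1$.

If $X^*\ne\emptyset$, comparison with the empty set gives $Z(X^*)\ge1+1/L$. By \eqref{eq:small}, some nonempty $B\subseteq X^*$ has $W(B)T_j^{10|B|}>1$, and so the returned set has this property. Thus $\Hc_j(\key(B)\mid y)\le n(B)-\alpha_j(B)+10\tau_j|B|$, and \eqref{eq:alpha} finishes the proof.
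\end{proof}

By the second item and \Cref{l:cheap}, the answers of $\Probe_j$ have length $\poly(T_j)$, as required.

\subsection{Simulating the Oracle}

A \emph{$j$-bounded computation} is a run of a clocked oracle program, or of an oracle circuit, that makes at most $T_j$ queries, each of length at most $T_j$. Because of the padding, it uses only levels up to $j$. It is described by a string $y$ that contains the program or circuit and its input.

Given a list $R$, the \emph{$R$-simulation} of this computation treats a site as \emph{known} if it is in $R$ or is public at level $j+1$. It answers queries as follows.
\begin{itemize}
\item $\Run$ queries are answered correctly.
\item $\Verify$ queries are answered correctly for known sites, and with $\bot$ for other sites.
\item $\Probe$ queries are answered by maximizing only over sets $X$ of known eligible sites.
\end{itemize}
The $R$-simulation is $(j+1)$-computable from $(y,R)$.

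\begin{definition}
Let $A$ be a sufficiently large absolute constant. A nonempty set $D$ of unknown sites of length at most $T_j$ is \emph{exposed by $(y,R)$} if
\[
 \Hc_{j+1}(\key(D)\mid y,R)\le n(D)-\alpha_j(D)+A\tau_j|D| .
\]
\end{definition}
The sites of an exposed set are active at both levels $j$ and $j+1$.

\begin{lemma}[Simulation Lemma]\label{l:sim}
If no set is exposed by $(y,R)$, then the $R$-simulation of the $j$-bounded computation $y$ agrees with its run relative to $\Orc$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $q$ be the first query that is answered incorrectly. It is $(j+1)$-computable from $(y,R)$ and its position, which takes $O(\tau_j)$ bits. So it suffices to find a nonempty set $D$ of unknown sites of length at most $T_j$ with
\begin{equation}\label{eq:goal}
 \Hc_{j+1}(\key(D)\mid q,R)\le n(D)-\alpha_j(D)+O(\tau_j)|D|.
\end{equation}
If $q=\Verify(u,s)$, then $u$ is unknown and $s=s_u$. The set $D=\{u\}$ works, because the left side is $O(1)$ and $\alpha_j(D)\le n(D)$.

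Otherwise $q$ is a $\Probe$ query of some level $i\le j$. We use its notation $W,Z,L,X^*$, and let $U$ be its set of known eligible sites. If $X^*\subseteq U$, then $X^*$ is also the first maximizer among the subsets of $U$, and the simulated answer is correct. So $X^*\not\subseteq U$.

Comparing $X^*$ with the smaller set $X^*\cap U$ gives $Z(X^*)\ge(1+1/L)Z(X^*\cap U)$. By \Cref{l:local},
\[
 Z(X^*)-Z(X^*\cap U)\ge\frac{Z(X^*)}{L+1}\ge\frac{Z(U)}{8L}.
\]
On the other hand, \Cref{l:split} gives
\[
 Z(X^*)-Z(X^*\cap U)\le Z(U)\sum_{\emptyset\ne D\subseteq X^*\setminus U}2^{\beta(D)+O(\tau_i)|D|-\Hc_{j+1}(\key(D)\mid q,R)} .
\]
By \eqref{eq:small}, the exponent exceeds $-10\tau_i|D|$ for some $D$ in this sum. Since $\beta(D)\le n(D)-\alpha_i(D)\le n(D)-\alpha_j(D)$, this set satisfies \eqref{eq:goal}.
\end{proof}

We obtain suitable lists with the following procedure.
\begin{quote}
$\Open_j(z)$: Start with the empty list $R$. Query $\Probe_j((z,R),\sites(R),0)$ and append the answer to $R$. Repeat until the answer is empty, and return $R$.
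\end{quote}
We use it only for $|z|\le T_j^{1/3}$. By \Cref{l:probe}, the batches form a cheap sequence for $z$ at level $j$. Hence $|R|\le(\tau_j|z|)^2$ at all times, every query is well formed, and the procedure takes time $\poly(T_j)$. At termination, \Cref{l:probe} gives
\begin{equation}\label{eq:stable}
 \sum_D2^{n(D)-\alpha_j(D)-\Hc_j(\key(D)\mid z,R)}\le4,
\end{equation}
where $D$ ranges over the nonempty sets of sites that are active at level $j$ and are not in $R$.

\begin{lemma}[Conservation]\label{l:cons}
Let $J=j+1$ and $R=\Open_J(z)$, and let $r$ be uniform in $\bool^k$, where $k\le T_j$.
\begin{enumerate}
\item With probability at least $1-T_J^{-5}$, no set is exposed by $((z,r),R)$.
\item With probability at least $1-T_J^{-2}$, the answer to $\Probe_J(((z,r),R),\sites(R),1)$ is empty.
\end{enumerate}
\end{lemma}
\begin{proof}
Average $2^{-\Hc_J(\cdot\mid (z,r),R)}$ over $r$, and mix the lengths $k$ with weights $1/((k+1)(k+2))$. By \ref{H2},
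\[
 \Ex_r\big[2^{-\Hc_J(\key(D)\mid (z,r),R)}\big]\le O(T_J^2)\cdot2^{-\Hc_J(\key(D)\mid z,R)} .
\]
Let $W_r$ be the weight function of the query in the second item. By \eqref{eq:stable},
\[
 \Ex_r\Big[\sum_{D\neq\emptyset}W_r(D)\Big]\le O(T_J^2)\cdot T_J^{-\lambda/4}\le T_J^{-5}.
\]
By \eqref{eq:drop}, an exposed set has $W_r(D)\ge1$. By \Cref{l:probe}, a nonempty answer requires $\sum_{D\ne\emptyset}W_r(D)\ge T_J^{-3}$. Both items now follow from Markov's inequality.
\end{proof}

\subsection{Hardness}

For $x\in\bool^n$ with $n>N_1$, let $u(x)$ be the site of length $n$ indexed by the first $\tau_{\lv(n)}$ bits of $x$. Let $\mathcal L$ be the set of such $x$ for which $s_{u(x)}$ starts with $1$. The key is a unique witness for either answer, so $\mathcal L\in\UP\cap\coUP\cap\Eclass$ relative to $\Orc$.

When payloads are present, define $G_n(x,s)$ for $x,s\in\bool^n$ to be $w_{u(x)}$ if $s=s_{u(x)}$, and $0^{n^2}$ otherwise. This takes one $\Verify$ query.

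Let $S(n)=T_{\lv(n)-1}$. Since $n\le N_{\lv(n)+1}$, we have
\begin{equation}\label{eq:S}
 \log S(n)\ge\frac{n}{2\lambda c^2}\quad\text{(slow schedule)},
 \qquad
 \log S(n)\ge c^{-2}(n/\lambda)^{\frac{\log c}{\log(10c)}}\quad\text{(fast schedule)}.
\end{equation}

\begin{lemma}\label{l:hard}
The secrets can be chosen so that the conclusion of \Cref{l:cheap} holds and, for all large $n$:
\begin{enumerate}
\item No circuit of size $S(n)$ decides $\mathcal L$ on more than a $1/2+1/S(n)$ fraction of $\bool^n$.
\item If payloads are present, every circuit of size $S(n)$ that accepts at least half of $\bool^{n^2}$ accepts an output of $G_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n$ be large, $J=\lv(n)$, $j=J-1$ and $S=T_j\ge n^2$. There are $T_J=S^c$ sites of length $n$, and their secrets are independent of $P_J$. A circuit $C$ of size $S$ has a description of length at most $S^2$, so $\Open_J(C)$ has length at most $S^5$.

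We take a union bound over all pairs $(C,R)$ in which $C$ has size $S$ and $R$ is an \emph{arbitrary} string of length at most $S^5$. There are at most $2^{S^6}$ pairs. The simulation is defined for such $R$ by treating its entries as true records. For each pair, the $R$-simulation of $C$ computes a function that depends only on $P_J$.

For the first item, fix $P_J$ and a pair $(C,R)$. The agreement of the simulated function with $\mathcal L$ is an average of $T_J$ independent variables in $[0,1]$ with mean $1/2$. By Hoeffding's inequality, it exceeds $1/2+1/(2S)$ with probability at most $\exp(-T_J/(2S^2))$.

For the second item, fix $P_J$, all keys, and a pair $(C,R)$. Let $Y$ be the set of $w\in\bool^{n^2}$ such that the simulation accepts $w$ and no set is exposed by $((C,w),R)$. This set does not depend on the payloads of the sites of length $n$. If it has density at least $1/4$, it misses all of these payloads with probability at most $(3/4)^{T_J}$.

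The sum of these probabilities over all pairs and all large $n$ is less than $0.1$. Fix secrets that avoid all these events and satisfy \Cref{l:cheap}. Now take any circuit $C$ of size $S$, and let $R=\Open_J(C)$. By \Cref{l:cons}, no set is exposed on a $1-T_J^{-5}$ fraction of the inputs. By \Cref{l:sim}, the simulation is correct on these inputs. So $C$ agrees with $\mathcal L$ on at most a $1/2+1/(2S)+T_J^{-5}\le1/2+1/S$ fraction. If $C$ accepts half of $\bool^{n^2}$, then $Y$ has density at least $1/4$. Thus $Y$ contains a payload, and $C$ accepts it.
\end{proof}

In the remaining sections the secrets are fixed as in \Cref{l:hard}. Given a time bound $t\ge2$, we always let $j$ be the least level with $t\le T_j$, and we put $J=j+1$. Then $\tau_j\le c\log t$, so queries of levels $J$ and $J+1$ take time $\poly(t)$.

\section{Easy Meta-Complexity with Hard \texorpdfstring{$\NP$}{NP}}

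\thmA*

We use the slow schedule and empty payloads. The second item follows from \Cref{l:hard} and \eqref{eq:S}. It also gives the hypothesis of \Cref{t:derand}. The first item then follows from the next two lemmas.

\begin{lemma}\label{l:test}
Relative to $\Orc$, there are a deterministic polynomial-time algorithm $M$ and a constant $d$ such that, for all $z$, $k$ and $t\ge k+|z|$:
\begin{enumerate}
\item $M(x,z,1^t)$ accepts at most half of the strings $x\in\bool^k$.
\item $M(x,z,1^t)$ accepts every $x\in\bool^k$ with $\K^t(x\mid z)\le k-d\log t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:test-to-gap}
Relative to any oracle, an algorithm as in \Cref{l:test} and the hypothesis of \Cref{t:derand} together imply that conditional $\Gap$ is in $\P$ and that the conditional chain rule holds.
\end{lemma}

\subsection{Recognizing Compressible Strings}

\begin{proof}[Proof of \Cref{l:test}]
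The algorithm computes $R=\Open_J(z)$. It accepts if at least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\Hc_J(x\mid z,R)\le k-2$. This is decided with one $\Run_{J+1}$ query.
\item The answer to $\Probe_J(((z,x),R),\sites(R),1)$ is nonempty.
\end{enumerate}
By \ref{H1}, test (i) accepts at most a quarter of the strings. By \Cref{l:cons}, test (ii) accepts at most a $T_J^{-2}$ fraction. This proves the first item.

Let $\Pi$ be a program of length at most $k-d\log t$ that outputs $x$ from $z$ in $t$ steps, and let $\pi=(\Pi,t)$. Start with $R_0=R$. While some set is exposed by $((z,\pi),R_{i-1})$, choose one such set $D_i$ and append its records to obtain $R_i$. There are finitely many active sites, so this stops. Let $D$ be the union of the sets $D_i$, which may be empty. By \Cref{l:sim}, the simulation with the final list outputs $x$.

Since payloads are empty, $R_i$ is determined by $R_{i-1}$ and $\key(D_i)$. We can therefore describe $x$ and $\key(D)$ by giving $\pi$, followed by the short descriptions of $\key(D_1),\key(D_2),\dots$ in turn. This gives
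\[
 \Hc_J(x,\key(D)\mid z,R)\le|\Pi|+O(\tau_j)+n(D)-\alpha_j(D)+O(\tau_j)|D| .
\]
Suppose that (i) fails. By \ref{H3} and \eqref{eq:drop}, for a large enough constant $d$,
\begin{align*}
 \Hc_J(\key(D)\mid (z,x),R)
 &\le|\Pi|-k+O(\tau_j)+n(D)-\alpha_j(D)+O(\tau_j)|D|\\
 &\le n(D)-\alpha_J(D)-\lambda\tau_J|D|/4-3 .
\end{align*}
The left side is nonnegative, so $D\ne\emptyset$. The inequality says that $D$ has weight at least $8$ in the query of test (ii). By \Cref{l:probe}, the answer to this query is nonempty.
\end{proof}

\subsection{From the Test to the Chain Rule}

\begin{proof}[Proof of \Cref{l:test-to-gap}]
Fix $x_1,\dots,x_\ell$, $z$ and $t$, and note that $\ell\le t$. Let $N=2t^2$ and $\eta=1/(100t)$, and let $t'$ be a sufficiently large fixed polynomial in $t$.

For integers $0\le k_h\le|x_h|$, concatenate independent samples of $\DP_{k_1}(x_1;\cdot),\dots,\DP_{k_i}(x_i;\cdot)$, and pad the result with uniform bits to length $N$. Let $p(k_1,\dots,k_i)$ be the probability that $M(\cdot,z,1^{t'})$ accepts this string. Let $\tilde p(k_1,\dots,k_i)$ be its deterministic estimate within $\eta$, from \Cref{t:derand}.

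Define $k_1,\dots,k_\ell$ in turn: $k_i$ is the largest $k\le|x_i|$ with
\[
 \tilde p(k_1,\dots,k_{i-1},k)\le\tilde p(k_1,\dots,k_{i-1})+3\eta .
\]
The value $k=0$ always qualifies. The number $k_i$ is computable in time $\poly(t)$ from $z,x_1,\dots,x_i$ and $t$.

If $k_i<|x_i|$, then $p(k_1,\dots,k_{i-1},k_i+1)\ge p(k_1,\dots,k_{i-1})+\eta$. This gives a randomized circuit that distinguishes $\DP_{k_i+1}(x_i;\cdot)$ from uniform with advantage $\eta$. The circuit can be built in time $\poly(t)$ from $z,x_1,\dots,x_{i-1}$ and the numbers $t,k_i,|x_i|$. By \Cref{t:derand},
\begin{equation}\label{eq:lower}
 \K^{\poly(t)}(x_i\mid z,x_1,\dots,x_{i-1})\le k_i+O(\log t).
\end{equation}
If $k_i=|x_i|$, this bound is trivial.

Next, $p(k_1,\dots,k_\ell)\le1/2+(3\ell+2)\eta<1$, so $M$ rejects some outcome $w$. We can describe $w$ by a program for $(x_1,\dots,x_\ell)$, the numbers $k_i$, and the $N-\sum_ik_i$ random bits used. Hence
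\[
 N-d\log t'<\K^{t'}(w\mid z)\le\K^t(x_1,\dots,x_\ell\mid z)+N-\sum_ik_i+O(\ell\log t),
\]
and so
\begin{equation}\label{eq:upper}
 \sum_ik_i\le\K^t(x_1,\dots,x_\ell\mid z)+O(\ell\log t).
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} give the conditional chain rule. For $\ell=1$, they show that comparing $k_1$ with $s+O(\log t)$ solves conditional $\Gap$.
\end{proof}

\section{Symmetry of Information with Hard Meta-Complexity}

\thmB*

We use the fast schedule with payloads, and choose $c$ so that $\log c/\log(10c)>1-\varepsilon$.

\subsection{The Lower Bounds}

The second item follows from \Cref{l:hard} and \eqref{eq:S}.

For some $t=\poly(n)$, every output of $G_n$ has $\K^t$ complexity at most $3n$. For every constant $a$ and all large $n$, at least half of the strings of length $n^2$ have $\K^{t^a}$ complexity greater than $3n+a\log t$. The complement of a polynomial-size circuit for $\Gap$ would therefore contradict the second item.

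Suppose that the chain rule holds with an additional sublinear error. Let $k=2n$ and $\ell=\lfloor k/\log^2k\rfloor$. For every output of $G_n$ and a suitable $T=\poly(k)$, the sum in \Cref{l:break} is at most $k+O(\ell\log k)+o(k)\le2k$. That lemma gives a circuit of size $2^{O(\log^2k)}$, which again contradicts the second item. This proves the third item.

\subsection{Proof of Conditional Symmetry of Information}

Let $\Pi$ be a shortest program that outputs $(x_1,x_2)$ from $z$ in $t$ steps, and let $\pi=(\Pi,t)$. We build a list from which this computation can be simulated. We then show that the list shortens the description of $\pi$ by at least twice the cost of obtaining it.

\paragraph{Building the List.}
Let $R_0=\Open_J(z)$. While some set is exposed by $((z,\pi),R_{i-1})$, choose one such set $D_i$ and obtain $R_i$ in two steps:
\begin{enumerate}
\item Append the records of $D_i$ to $R_{i-1}$.
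\item Continue the loop of $\Open_J(z)$ from this list, until the answer is empty.
\end{enumerate}
Every batch appended in this process extends a cheap sequence for $(z,\pi)$ at level $J$. For the sets $D_i$ this follows from the definition of exposure. For the other batches it follows from \Cref{l:probe}.

Since $(z,\pi)$ has length $O(T_j)$, \Cref{l:cheap} shows that the list always has $O(T_j)$ records and length at most $T_j^3$. So all queries are well formed, and the process stops at some list $R=R_r$. Each $R_i$ satisfies \eqref{eq:stable} at level $J$. Let $D=D_1\cup\dots\cup D_r$.

\paragraph{The Saving.}
By exposure and by \eqref{eq:stable},
\begin{align*}
 \Hc_J(\key(D_i)\mid z,\pi,R_{i-1})&\le n(D_i)-\alpha_j(D_i)+O(\tau_j)|D_i|,\\
 \Hc_J(\key(D_i)\mid z,R_{i-1})&\ge n(D_i)-\alpha_J(D_i)-2 .
\end{align*}
In the fast schedule $\alpha_j\ge10\alpha_J$. Applying \ref{H3} to the pair $(\key(D_i),\pi)$ in both orders gives
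\[
 \Hc_J(\pi\mid z,R_{i-1},\key(D_i))\le\Hc_J(\pi\mid z,R_{i-1})-9\alpha_J(D_i)+O(\tau_j)|D_i| .
\]
Both $R_{i-1}$ and $\key(D_i)$ can be read off $R_i$, given two integers of $O(\tau_j)$ bits. Since $\alpha_J(D_i)\ge\lambda\tau_J|D_i|$, it follows that
\[
 \Hc_J(\pi\mid z,R_i)\le\Hc_J(\pi\mid z,R_{i-1})-8\alpha_J(D_i).
\]
Summing over $i$ gives $\Hc_J(\pi\mid z,R)\le|\Pi|-8\alpha_J(D)+O(\tau_j)$. By \Cref{l:sim}, the pair $(x_1,x_2)$ is $J$-computable from $(z,\pi,R)$. A further application of \ref{H3} yields
\begin{equation}\label{eq:saving}
 \Hc_J(x_1\mid z,R)+\Hc_J(x_2\mid x_1,z,R)\le|\Pi|-8\alpha_J(D)+O(\tau_j).
\end{equation}

\paragraph{The Cost.}
For $u\in D$, let $h_u$ consist of the name of $u$ and the first $2\alpha_J(u)$ bits of $s_u$. We claim that the list $R'=\Open_J(h_u)$ contains the record of $u$. Otherwise, with $n$ the length of $u$, \eqref{eq:stable} would give
\[
 \Hc_J(\key(\{u\})\mid h_u,R')\ge n-\alpha_J(u)-2 .
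\]
This is impossible, since the remaining bits of $s_u$ give a description of length $n-2\alpha_J(u)+O(1)$.

Let $h$ be the concatenation of the strings $h_u$, with flags that mark the end of each $D_i$ and the end of $h$. It is self-delimiting, and $|h|\le3\alpha_J(D)+O(1)$. Given $z$, $h$ and $j$, we can recover the records of $D_1,\dots,D_r$ and then repeat the construction of $R$. This takes time $\poly(t)$ and does not use $\Pi$.

\paragraph{Putting It All Together.}
Let $p_1$ and $p_2$ be shortest programs for the two terms on the left of \eqref{eq:saving}. To compute $x_1$ from $z$, recover $R$ from $h$ and query $\Run_J(p_1,(z,R))$. To compute $x_2$ from $(z,x_1)$, recover $R$ in the same way and query $\Run_J(p_2,(x_1,z,R))$. Hence
\begin{align*}
 \K^{\poly(t)}(x_1\mid z)+\K^{\poly(t)}(x_2\mid z,x_1)
 &\le2|h|+|p_1|+|p_2|+O(\tau_j)\\
 &\le6\alpha_J(D)+|\Pi|-8\alpha_J(D)+O(\tau_j)\\
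 &\le\K^t(x_1,x_2\mid z)+O(\tau_j).
\end{align*}
Since $\tau_j\le c\log t$, this is conditional SoI, and the proof of \Cref{t:B} is complete.\qed

\subsection{A Matching Attack}

\thmD*

\begin{proof}
After increasing the constant in conditional SoI, we may assume that for some $a\ge2$ and all concatenations,
\[
 \K^{t^a}(x\mid z)+\K^{t^a}(y\mid zx)\le\K^t(xy\mid z)+a\log t .
\]
Let $r$ be the largest integer with $(2a)^r\le\sqrt k$, and let $\ell=2^r$. Then $\Omega(k^\gamma)\le\ell\le\sqrt k$, where $\gamma=1/(2\log(2a))\le1/4$.

Let $w_1,\dots,w_\ell$ be the blocks, as in \Cref{l:break}, of an output of the generator. Their concatenation has $\K^t$ complexity at most $k+O(\log k)$ for some $t=\poly(k)$. Split it in half with the inequality above, then split both halves, and continue for $r$ rounds. With $T=t^{a^r}$, this gives
\[
 \sum_{i=1}^\ell\K^{T}(w_i\mid w_1\cdots w_{i-1})\le k+O(\log k)+\sum_{i=0}^{r-1}2^ia^{i+1}\log t\le k+O(\sqrt k\log k).
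\]
Replacing the concatenations in the conditions by tuples costs $O(\ell\log k)$ bits and a polynomial in $T$. So \Cref{l:break} applies for large $k$. Since $\log T=O(\sqrt k\log k)$, the resulting circuit has size $2^{O(k^{1-\gamma})}$. Take $\delta=\gamma/2$.
\end{proof}

\section{Asymmetry without One-Way Functions}

\thmC*

\begin{proof}
We use the slow schedule with payloads. The second item follows from \Cref{l:hard} and \eqref{eq:S}.

\paragraph{Inverting.}
Let $f$ be computable in polynomial time relative to $\Orc$, and fix $z$ and $k$. Let $t\ge|z|+k$ be a polynomial bound on the running time of $f(z,r)$ and on the length of its code. Let $z'$ consist of this code, $z$, $k$ and $t$. The inverter computes $R=\Open_J(z')$.

Let $\hat f(r)$ be the output of the $R$-simulation of $f(z,r)$. Call $r$ \emph{good} if $\hat f(r)=f(z,r)$. By \Cref{l:sim,l:cons}, all but a $T_J^{-5}$ fraction of the strings $r$ are good.

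The function $\hat f$ is $J$-computable from $(z',R)$. Given $v$, the inverter picks a random integer $i$ of $k+\tau_J$ bits. With one $\Run_J$ query it obtains the element $r'$ of $\hat f^{-1}(v)$ whose rank is $i$ modulo $|\hat f^{-1}(v)|$, if this set is nonempty.

Suppose that $v=\hat f(r)$ for a uniform $r$. Then $r'$ is within statistical distance $1/T_J$ of uniform. So $r$ and $r'$ are both good with probability at least $1-3/T_J\ge1-1/t$. In that case $v$ is the true challenge $f(z,r)$, and $f(z,r')=\hat f(r')=v$. This proves the first item.

\paragraph{Failure of Symmetry of Information.}
Suppose that SoI holds with an additional sublinear error. Let $k=2n$, let $\ell$ be any constant, and let $w_1,\dots,w_\ell$ be the blocks of an output of $G_n$. Apply SoI $\ell-1$ times, each time removing the last remaining block. For some $T=\poly(k)$ we obtain
\[
 \sum_{i=1}^\ell\K^T(w_i\mid w_1,\dots,w_{i-1})\le k+o(k)\le2k .
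\]
By \Cref{l:break}, a circuit of size $2^{O(n/\ell)}\poly(n)$ accepts half of its inputs and no output of $G_n$. The constant in the exponent does not depend on $\ell$. For large enough $\ell$, this contradicts the second item.
\end{proof}

\begin{thebibliography}{GHLLO26}\small

\bibitem[BFP05]{BFP05} H.~Buhrman, L.~Fortnow, and A.~Pavan. Some results on derandomization. \emph{Theory of Computing Systems}, 38(2), 2005.

\bibitem[CDGS18]{CDGS18} S.~Coretti, Y.~Dodis, S.~Guo, and J.~Steinberger. Random oracles and non-uniformity. In \emph{EUROCRYPT}, 2018.

\bibitem[GHLLO26]{GHLLO26} H.~Goldberg, J.~Hu, Z.~Lu, J.~Lyu, and I.~C.~Oliveira. Asymmetry and complexity of nondeterministic computations. arXiv:2610.20188, 2026.

\bibitem[GK22]{GK22} H.~Goldberg and V.~Kabanets. A simpler proof of the worst-case to average-case reduction for polynomial hierarchy via symmetry of information. ECCC TR22-007, 2022.

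\bibitem[HILNO23]{HILNO23} S.~Hirahara, R.~Ilango, Z.~Lu, M.~Nanashima, and I.~C.~Oliveira. A duality between one-way functions and average-case symmetry of information. In \emph{STOC}, 2023.

\bibitem[Hir18]{Hir18} S.~Hirahara. Non-black-box worst-case to average-case reductions within NP. In \emph{FOCS}, 2018.

\bibitem[Hir20]{Hir20} S.~Hirahara. Characterizing average-case complexity of PH by worst-case meta-complexity. In \emph{FOCS}, 2020.

\bibitem[Hir21]{Hir21} S.~Hirahara. Average-case hardness of NP from exponential worst-case hardness assumptions. In \emph{STOC}, 2021.

\bibitem[Hir22]{Hir22} S.~Hirahara. Symmetry of information from meta-complexity. In \emph{CCC}, 2022.

\bibitem[HN21]{HN21} S.~Hirahara and M.~Nanashima. On worst-case learning in relativized Heuristica. In \emph{FOCS}, 2021.

\bibitem[HN22]{HN22} S.~Hirahara and M.~Nanashima. Finding errorless Pessiland in error-prone Heuristica. In \emph{CCC}, 2022.

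\bibitem[Imp11]{Imp11} R.~Impagliazzo. Relativized separations of worst-case and average-case complexities for NP. In \emph{CCC}, 2011.

\bibitem[IW97]{IW97} R.~Impagliazzo and A.~Wigderson. P = BPP if E requires exponential circuits: Derandomizing the XOR lemma. In \emph{STOC}, 1997.

\bibitem[KK25]{KK25} V.~Kabanets and A.~Kolokolova. Kolmogorov's approach to P vs NP: Chain rules for time-bounded Kolmogorov complexity. ECCC TR25-089, 2025; revised 2026.

\bibitem[Ko91]{Ko91} K.-I.~Ko. On the complexity of learning minimum time-bounded Turing machines. \emph{SIAM Journal on Computing}, 20(5), 1991.

\bibitem[KvM02]{KvM02} A.~Klivans and D.~van Melkebeek. Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses. \emph{SIAM Journal on Computing}, 31(5), 2002.

\bibitem[Lev84]{Lev84} L.~A.~Levin. Randomness conservation inequalities; information and independence in mathematical theories. \emph{Information and Control}, 61(1), 1984.

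\bibitem[LM93]{LM93} L.~Longpr\'e and S.~Mocas. Symmetry of information and one-way functions. \emph{Information Processing Letters}, 46(2), 1993.

\bibitem[LR05]{LR05} T.~Lee and A.~Romashchenko. Resource bounded symmetry of information revisited. \emph{Theoretical Computer Science}, 345(2--3), 2005.

\bibitem[LV19]{LV19} M.~Li and P.~Vit\'anyi. \emph{An Introduction to Kolmogorov Complexity and Its Applications}. Springer, 4th edition, 2019.

\bibitem[LW95]{LW95} L.~Longpr\'e and O.~Watanabe. On symmetry of information and polynomial time invertibility. \emph{Information and Computation}, 121(1), 1995.

\bibitem[RS22]{RS22} H.~Ren and R.~Santhanam. A relativization perspective on meta-complexity. In \emph{STACS}, 2022.

\bibitem[Unr07]{Unr07} D.~Unruh. Random oracles and auxiliary input. In \emph{CRYPTO}, 2007.

\bibitem[Wee06]{Wee06} H.~Wee. Finding Pessiland. In \emph{TCC}, 2006.

\end{thebibliography}

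\end{document}
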